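\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\par\noindent{\bf Proof\ }}{\hfill\rule{1.5ex}{1.5ex}\par\medskip}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dist}{\mathrm{dist}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{Step #1.}}

\begin{document}
\title{Finding Adam at the end of an epidemic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An infection starts at one vertex of a random $d$-regular graph on $n$ vertices and spreads along the edges. From one snapshot of the infected set we want to name $K$ vertices that include the source. The known guarantees for this model need the infected set to be a tree, which fails after about $\sqrt n$ infections. We prove that the source can be found almost until the end of the epidemic, with no loss of accuracy. Let $\gamma=(\sqrt{d-1}-1)/(\sqrt{d-1}+1)$ and $\delta>0$. If at least $n^{\gamma+\delta}$ vertices are still healthy, then the best success probability is asymptotically that of the infinite $d$-regular tree, and polynomial time algorithms come arbitrarily close to it. In particular, $\exp(\Theta(\sqrt{\log(1/\epsilon)}))$ guesses are necessary and sufficient for error $\epsilon$. We also prove that the snapshot is useless once the number of healthy vertices falls below a smaller power of $n$. The two exponents do not match, and we conjecture that $\gamma$ is the true threshold.
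\end{abstract}

\section{Introduction}
Let $G$ be a uniformly random $d$-regular graph on $n$ vertices, where $d\ge3$ is fixed. A uniformly chosen vertex $o$, the {\em source}, is infected at time zero. The infection then crosses every edge at rate one, and nobody recovers. An observer is shown $G$ and the set $I_k$ of the first $k$ infected vertices, but not their order. Can the observer name a few vertices, one of which is very likely to be the source?

This is the rumor source problem of Shah and Zaman \cite{SZ11}. It is one of the motivations for the root-finding problem of Bubeck, Devroye and Lugosi \cite{BDL}, who asked for a number $K$ of guesses that depends on the error probability but not on the size of the network. Write $P_n(K,k)$ for the largest probability with which $K$ guesses can include $o$. While $k=o(\sqrt n)$ the infected set is a tree, and the problem is the same as on the infinite $d$-regular tree. There the best success probability converges, as $k\to\infty$, to a limit $p_d(K)$ that tends to one with $K$.

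Larger epidemics look much harder. The infected set contains cycles, and when $k$ is of order $n$ it is spread over the whole graph. The graph itself gives no clue, since it is regular and independent of the source. Our main result is that nothing is lost, even when all but a vanishing fraction of the vertices are infected.

\begin{theorem}\label{th:find}
Fix $d\ge3$, $K\ge1$ and $\delta>0$, and let
$$\gamma=\frac{\sqrt{d-1}-1}{\sqrt{d-1}+1}.$$
If $k\to\infty$ and $k\le n-n^{\gamma+\delta}$, then $P_n(K,k)\to p_d(K)$. Moreover, for every $\epsilon>0$ there is a polynomial time algorithm that, for all large $n$ and all $k\le n-n^{\gamma+\delta}$, outputs $K$ vertices which include $o$ with probability at least $p_d(K)-\epsilon$.
\end{theorem}

The least $K$ with $p_d(K)\ge1-\epsilon$ is $\exp(\Theta(\sqrt{\log(1/\epsilon)}))$, by \cite{ABFKLT}. The same number of guesses is therefore necessary and sufficient throughout the range of Theorem \ref{th:find}. For a concrete case take $d=3$, where $p_3(1)=1/4$ \cite{SZ11}. A single guess finds the source with probability close to $1/4$ when only $n^{0.18}$ vertices remain healthy.

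Polynomially many healthy vertices are needed, as the next theorem shows.

\begin{theorem}\label{th:lose}
Fix $d\ge3$ and $\delta>0$, and let $\kappa=(\sqrt{d-1}-1)/(4\sqrt{d-1})$. Suppose that $n-k\le n^{\kappa-\delta}$, and let $U$ be a uniformly random set of $k$ vertices, independent of $(G,o)$. Then the total variation distance between $(G,o,I_k)$ and $(G,o,U)$ tends to zero. In particular $P_n(K,k)\le K/n+o(1)$, uniformly in $K$.
\end{theorem}

We do not determine what happens between the exponents $\kappa$ and $\gamma$.

\subsection{Related work}
Shah and Zaman \cite{SZ11} identified the maximum likelihood estimator of the source on regular trees. In \cite{SZ16} they treated random trees, and sparse random graphs at times when the infected set is still a tree. Confidence sets of bounded size were introduced in \cite{BDL} for uniform and preferential attachment trees, and obtained for regular trees by Khim and Loh \cite{KL}. Their optimal order was found by Addario-Berry, Fontaine, Khanfir, Langevin and T\^etu \cite{ABFKLT}. These results are the closest to ours. To our knowledge, bounded confidence sets on random regular graphs were not known beyond $k=o(\sqrt n)$.

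Root finding in the presence of cycles has been studied for recursive dags \cite{BCL} and for growing trees with added random edges \cite{CX,DLM}. In those models the growth process creates the graph, and leaves a local trace around the oldest vertices. For epidemics on a given graph, Zhu and Ying \cite{ZY} analyze a discrete time cascade on Erd\H{o}s--R\'enyi graphs of growing degree, and recover the source up to two thirds of the flooding time. The method of \cite{DLX} gives valid confidence sets on any graph, but no bound on their size. Message passing algorithms for locating the source were proposed in \cite{ABDLZ,LMOZ} and tested by simulation.

We borrow several tools. The differential equation for the probability that an edge has not transmitted is standard, see \cite{KN,JLW}, although we need it with polynomial precision. The martingales of Section \ref{sec:tree} are those of Biggins \cite{Big}. Counting non-backtracking walks to detect a weak signal is familiar from community detection \cite{BLM}.

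\subsection{Content of the paper}
Section \ref{sec:tree} recalls the optimal rule on the tree and shows that it cannot be beaten on $G$.

The algorithm is given in Section \ref{sec:alg}. A long walk from the source has a small chance of carrying the infection ahead of the bulk of the epidemic. As a result, the endpoints of such walks are healthy slightly less often than average. The relative shortage is a negative power of $n$, but there are enough walks to measure it. We show that a suitable power of the shortage recovers the branch sizes used by the optimal rule on the tree.

Section \ref{sec:main} contains the main estimate. The neighborhoods involved can have almost $n$ vertices and many cycles. We replace each of them by a thin random sample of walks, on which the epidemic can be compared with an exactly solvable process.

Theorem \ref{th:lose} is proved in Section \ref{sec:lose}, and Section \ref{sec:open} lists open problems. Two lemmas on the configuration model are proved in the Appendix.

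\subsection{Notation}\label{sec:not}
Throughout,
$$b=d-1,\qquad \lambda=d-2,\qquad a=\sqrt b,\qquad\theta=a-1,\qquad L=\log n,$$
so that $\lambda=(a+1)\theta$. Implicit constants may depend on all parameters that are fixed as $n\to\infty$. An event holds {\em w.h.p.}\ if its probability tends to one, and {\em with overwhelming probability} if it fails with probability $n^{-\omega(1)}$. We use Freedman's inequality \cite{Fre,vdG} in the following form. If a martingale starts at zero, has jumps at most $c$ and has predictable quadratic variation at most $V$, then it is at most $L\sqrt V+L^2c$ in absolute value with overwhelming probability.

The ball $B(v,j)$ is the graph formed by the edges with an endpoint at distance less than $j$ from $v$. If $e$ is a directed edge with head $y$, an {\em $r$-walk from $e$} is a non-backtracking walk of length $r$ that starts at $y$ and does not begin by reversing $e$. There are $b^r$ such walks, and $\pi_r(e,z)$ is the number that end at $z$.

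Let $\Gamma_j$ be a sum of $j$ independent standard exponential variables, with $\Gamma_0=0$. Chernoff's bound and the identity $\P(\Gamma_j\le s)=\P(\mathrm{Poisson}(s)\ge j)$ give
\begin{equation}\label{eq:gamma}
\P(\Gamma_j\le s)\le e^{\theta s}a^{-j},\qquad \sum_{j\ge0}c^j\,\P(\Gamma_j\le s)=O(e^{(c-1)s})\quad\text{for fixed }c>1.
\end{equation}

We generate $G$ by pairing $dn$ half-edges uniformly at random. The result is connected w.h.p., it is simple with probability bounded away from zero, and given simplicity it is uniform \cite{Wor}. Convergence in probability and in total variation therefore transfer to the simple graph.

Let $I(s)$ and $S(s)$ be the sets of infected and healthy vertices at time $s$. The pairing can be explored as the epidemic runs. Each half-edge starts a standard exponential clock when its vertex is infected. When the clock of an unexplored half-edge rings, we reveal its partner, call both explored, and infect the partner's vertex. Let $H(s)$ be the number of unexplored half-edges and $A(s)$ the number of those at infected vertices. Each half-edge of a healthy vertex is then hit at rate $\alpha(s)=A(s)/(H(s)-1)$.

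We may also reveal $j$ further pairs in advance, each chosen using only what is already known and independent randomness. The rest of the pairing stays uniform. Each half-edge of a healthy vertex whose partner is unknown is then hit at a common rate $\tilde\alpha(s)\le1$, and
\begin{equation}\label{eq:reveal}
\tilde\alpha(s)=\alpha(s)+O(j/H(s))\qquad\text{as long as } H(s)\ge4j.
\end{equation}

\section{Maximum likelihood estimator on the regular tree}\label{sec:tree}
Given $G$ and $I_k$, the observer can simulate the rest of the epidemic, because the next infection crosses a uniformly chosen edge leaving $I_k$. Hence $P_n(K,k)$ is non-increasing in $k$. The same observation is used for growing trees in \cite{BDL}.

For a finite tree $T$ let $\phi_T(u)=\prod_{v\ne u}|(T,u)_{v\downarrow}|$, where $(T,u)_{v\downarrow}$ is the subtree of $v$ when $T$ is rooted at $u$. Suppose that $I_k$ induces a tree $T$. Every possible order of infection then has the same probability, and $(k-1)!/\phi_T(u)$ of these orders start at $u$. So the best rule outputs the $K$ vertices with smallest $\phi_T$ \cite{SZ11}.

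Let $p_d(K,k)$ be the success probability of this rule on the infinite $d$-regular tree $\T$. For fixed $k$ the ball $B(o,k+1)$ in $G$ is a tree w.h.p., so $P_n(K,k)\to p_d(K,k)$. Thus $p_d(K,k)$ decreases in $k$ to a limit, which is $p_d(K)$, and
\begin{equation}\label{eq:bench}
\limsup_{n\to\infty}P_n(K,k)\le p_d(K)\qquad\text{whenever }k=k(n)\to\infty.
\end{equation}

Root $\T$ at $o$. The infection time $\tau(z)$ of a vertex is the sum of independent standard exponential weights along its path from $o$. For $v\ne o$ and $\xi\in\{\theta,\lambda\}$ let
$$W^\xi_v=\lim_{j\to\infty}\Big(\frac{1+\xi}{b}\Big)^j\sum_{z}e^{-\xi(\tau(z)-\tau(v))},$$
where $z$ runs over the descendants of $v$ that are $j$ generations below it. This is the limit of a positive martingale of mean one.

Put $\Omega(v)=e^{-\lambda\tau(v)}W_v^\lambda$, let $\Omega(o)$ be the sum of $\Omega$ over the neighbors of $o$, and let
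$$\psi(u)=\prod_{v}\frac{\Omega(v)}{\Omega(o)-\Omega(v)},$$
where $v\ne o$ runs over the path from $o$ to $u$.

For an edge $e$ directed away from $o$, with head $v$, put $Z(e)=e^{-\theta\tau(v)}W_v^\theta$. Then
\begin{equation}\label{eq:Zrec}
Z(e)=a^{-1}\sum_{e'}Z(e'),
\end{equation}
where $e'$ runs over the $b$ edges that continue $e$ without backtracking. We use \eqref{eq:Zrec} to define $Z$ on edges directed towards $o$, by induction on the depth of the head.

\begin{lemma}\label{lem:tree}
\begin{enumerate}
\item[(a)] The variables $W_v^\xi$ are positive almost surely, have mean one, and have all moments.
\item[(b)] The supremum of $Z(e)$ over the edges with head at depth at least $R$ is integrable, and its expectation tends to zero as $R\to\infty$.
\item[(c)] Almost surely $\psi(u)\ne1$ for all $u\ne o$, and $p_d(K)\le\P(|\{u:\psi(u)>1\}|<K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
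(a) Split the sum at the first generation. For an integer $q\ge2$, the $q$th moment at level $j$ is at most $(1+\xi)/(1+q\xi)<1$ times the $q$th moment at level $j-1$, plus a polynomial in lower moments. By induction on $q$ all moments are bounded. The limit thus has mean one. It vanishes with a probability that equals its own $b$th power, hence with probability zero.

(b) Let $\zeta_j$ be the largest $Z(e)$ over outward edges with head at depth $j$. Then $\E\zeta_j^q=O(b^j(1+q\theta)^{-j})$, so $\E\zeta_j$ decays exponentially, as we see by taking $q$ large. By \eqref{eq:Zrec}, an inward edge with head at depth $j$ has $Z(e)\le b\sum_{i=0}^ja^{-i-1}\zeta_{j+1-i}$. The expectation of this bound also decays exponentially.

(c) Given all other weights, $\psi(u)$ is strictly decreasing in the weight of the edge above $u$. So $\psi(u)\ne1$ almost surely.

Let $A_v(s)$ count the edges from infected to healthy vertices in the subtree of $v$. For $s\ge\tau(v)$, the conditional expectation of $\Omega(v)$ given the epidemic up to time $s$ is $e^{-\lambda s}A_v(s)/b$, and it converges to $\Omega(v)$. Also $A_v(s)$ is $\lambda$ times the number of infected vertices in that subtree, up to a constant. So the number $k_v$ of vertices of $I_k$ in the subtree satisfies $k_v/k\to\Omega(v)/\Omega(o)$. Since $\phi_{I_k}(o)/\phi_{I_k}(u)=\prod_vk_v/(k-k_v)$, this ratio tends to $\psi(u)$. If $K$ vertices have $\psi(u)>1$, the optimal rule therefore fails for all large $k$.
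\end{proof}

\section{A root-finding algorithm for the late epidemic}\label{sec:alg}
We may assume that $\gamma+\delta<1$. The algorithm first simulates the epidemic until exactly $m=\lceil n^{\gamma+\delta}\rceil$ vertices are healthy. Call this set $S$. For a directed edge $e$, the relative shortage of healthy vertices at the ends of the $r$-walks is
$$D_r(e)=1-\frac{n}{m\,b^r}\sum_{z\in S}\pi_r(e,z).$$

Let $\Theta_n=e^{\theta L/\lambda}$, so that $\Theta_n^2=n^{1-\gamma}$, and let $\sigma_r=\Theta_na^{-r}$. At $r=aL/\lambda$ we have
$$\sigma_r=n^{-c},\quad c=\frac{a\log a-a+1}{a^2-1},\qquad b^r=n^{2a\log a/(a^2-1)}.$$
For $a>1$ one has $2a\log a<a^2-1$ and $0<c<1/5$. To see the last inequality, note that $(a^2-1)/5-a\log a+a-1$ vanishes at $a=1$ and has derivative $2a/5-\log a\ge1-\log(5/2)>0$. We can thus fix $\nu\in(0,a/(2\lambda))$ and $\eta_0>0$ such that
\begin{equation}\label{eq:window}
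n^{-1/5+\eta_0}\le\sigma_r\le1\quad\text{and}\quad b^r\le n^{1-\eta_0}\qquad\text{for all }r\in\cR:=\{r\in\mathbb N:|r-aL/\lambda|\le\nu L\}.
\end{equation}

Let $\ell=\lfloor\frac25\log_bn\rfloor$. If $y$ is the head of $e$ and $B(y,\ell)$ is a tree, put
$$X(e)=\sum_{r\in\cR}a^rD_r(e).$$
Otherwise put $X(e)=0$. These numbers can be computed in polynomial time, by recursion on $r$.

The algorithm has two constant parameters $R_1<R_2$, and proceeds as follows.
\begin{enumerate}
\item Let $\hat u$ be the head of an edge that maximizes $X$.
\item Give each vertex $z$ at distance $R_2$ from $\hat u$ the mass $\max(X(e_z),0)^{a+1}$, where $e_z$ is the last edge of the path from $\hat u$ to $z$.
\item For $u\in B(\hat u,R_1)$, let $\hat\phi(u)$ be the product, over $v\in B(\hat u,R_1)\setminus\{u\}$, of the total mass of the vertices $z$ whose path from $u$ passes through $v$. Output the $K$ vertices with smallest $\hat\phi$.
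\end{enumerate}

To analyze it, let $\ell_0=\lfloor L\min\{\nu/10,\,1/(20\log b)\}\rfloor$. Call an edge {\em near} if its head is within distance $\ell_0$ of $o$, and {\em far} otherwise. Since $b^{2(\ell+\ell_0)}=o(n)$, the ball $B(o,\ell+\ell_0)$ is a tree w.h.p. We identify it with the corresponding ball of $\T$. This defines $Z(e)$ for near edges, and we put $Z(e)=0$ for far edges.

\begin{proposition}\label{prop:main}
The epidemics on $G$ and $\T$ can be coupled, with the latter independent of $G$, so that for some random $\Lambda_n>0$,
$$\max_e|X(e)/\Lambda_n-Z(e)|\to0\qquad\text{in probability}.$$
\end{proposition}

\begin{proof}{\bf of Theorem \ref{th:find}\ }
By \eqref{eq:bench} it suffices to analyze the algorithm. By Proposition \ref{prop:main} and Lemma \ref{lem:tree}(a),(b), we can choose $R_1$ so that $\dist(\hat u,o)\le R_1$ with probability at least $1-\epsilon/2$ for large $n$.

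Fix one of the finitely many vertices $u_0\in\T$ within distance $R_1$ of $o$, and suppose that $\hat u=u_0$. All the edges $e_z$ then point away from $o$. As $n\to\infty$, the mass of $z$ divided by $\Lambda_n^{a+1}$ tends to
$$Z(e_z)^{a+1}=e^{-\lambda\tau(z)}(W^\theta_z)^{a+1}.$$
Fix $v\in B(o,2R_1)$ and sum this over those $z$ at distance $R_2$ from $u_0$ that descend from $v$. Given the times $\tau(z)$, the variables $W_z^\theta$ are independent and identically distributed. The sum therefore has conditional mean $\E[(W_z^\theta)^{a+1}]\sum_ze^{-\lambda\tau(z)}$ and conditional variance $O(\sum_ze^{-2\lambda\tau(z)})$.

Now let $R_2\to\infty$. The variance tends to zero in expectation, since $b<1+2\lambda$. The sum $\sum_ze^{-\lambda\tau(z)}$ tends to $\Omega(v)$, since the $z$ form full generations of finitely many subtrees. So the total mass below $v$ is asymptotically a fixed multiple of $\Omega(v)$.

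It follows that $\hat\phi(o)/\hat\phi(u)\to\psi(u)$ in probability for each $u\in B(u_0,R_1)$, as $n\to\infty$ and then $R_2\to\infty$. Recall that $\psi(u)\ne1$ for $u\ne o$. For $R_2$ large, with probability at least $1-\epsilon$, the source is a candidate and every $u\ne o$ with $\hat\phi(u)\le\hat\phi(o)$ has $\psi(u)>1$. Lemma \ref{lem:tree}(c) finishes the proof.
\end{proof}

\section{The shortage of healthy vertices}\label{sec:main}
Before proving Proposition \ref{prop:main} we state three lemmas. The global course of the epidemic is described by
$$x(s)=(1+e^{\lambda s})^{-1/\lambda},\qquad\text{which solves}\qquad x'=x^b-x.$$
Note that $e^{-s}/2\le x(s)\le e^{-s}$ for $s\ge0$. The first two lemmas are proved in the Appendix.

\begin{lemma}\label{lem:global}
Fix $c_0>0$. There is a random variable $t_0$ such that the following hold w.h.p.
\begin{enumerate}
\item[(a)] $t_0=(1/\lambda+o(1))L$.
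\item[(b)] For all $s\le(1/\lambda+1/50)L$, we have $H(s)\ge n^{9/10}$ and $\alpha(s)=1-x(s-t_0)^\lambda+O(n^{-1/4})$.
\item[(c)] Whenever $|S(s)|\ge n^{c_0}$, we have $|S(s)|=n\,x(s-t_0)^d\big(1+O(n^{-1/4}+L^2|S(s)|^{-1/2})\big)$.
\end{enumerate}
\end{lemma}

Given a small constant $\beta_1\in(0,1/50)$, we always write
$$t_1=(1/\lambda+\beta_1)L,\qquad C=\lceil6/\beta_1\rceil.$$

\begin{lemma}\label{lem:geom}
The following hold w.h.p.
\begin{enumerate}
\item[(a)] The ball $B(z,2C)$ is a tree for all but at most $L$ vertices $z$.
\item[(b)] $\pi_r(e,z)\le L^{O(1)}$ for all $e$, all $z$ and all $r\in\cR$.
\item[(c)] Every connected component of $S(t_1)$ has at most $C$ vertices.
\end{enumerate}
\end{lemma}

Fix a time $t=t_1+\Delta$ with $\Delta\ge0$. If $B(z,C)$ is a tree, run the epidemic inside it for time $\Delta$, starting from a given set $J$ together with all vertices at distance $C$ from $z$. Let $h(z,J)$ be the probability that $z$ stays healthy. If $B(z,C)$ is not a tree, put $h(z,J)=0$. There are $d$ edge-disjoint paths from $z$ to the boundary of the ball, so
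\begin{equation}\label{eq:hbar}
h(z,J)\le\bar h:=\P(\Gamma_C>\Delta)^d\le(1+\Delta)^{Cd}e^{-d\Delta}.
\end{equation}
Write $h(z)=h(z,I(t_1))$. Given $G$ and $I(t_1)$, the components of $S(t_1)$ evolve independently. On the event of Lemma \ref{lem:geom}(c), a vertex $z$ for which $B(z,C)$ is a tree lies in $S(t)$ with conditional probability $h(z)$.

The third lemma concerns the following {\em ideal process} on a finite tree $T$ with degrees at most $d$. Give each vertex $v$ of $T$ an extra $d-\deg_T(v)$ {\em free} half-edges. Fix $t'\in\mathbb R$. Each free half-edge is hit at an independent time with survival function $x(\cdot-t')$, and this infects its vertex. The infection also crosses the edges of $T$ at rate one. Thus free half-edges are hit at rate $1-x(s-t')^\lambda$.

\begin{lemma}\label{lem:ideal}
In the ideal process, each vertex is healthy at time $t$ with probability $x(t-t')^d$, and a given path with $C$ edges is entirely healthy with probability at most $x(t-t')^{\lambda C}$. If, in addition, a connected set $F$ is infected at time $s_0\le t$, then $z$ is healthy at time $t$ with probability
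$$x(t-t')^d\big(1-\P(\Gamma_{\dist(F,z)}\le s_*)\big),\qquad s_*=\int_{s_0}^tx(s-t')^\lambda\,ds.$$
\end{lemma}

\begin{proof}
Take $t'=0$. For a directed edge, consider the probability $y(s)$ that it has not transmitted by time $s$ when only the part of $T$ behind it is used. By induction from the leaves, $y'=-y+x^b$ and $y(-\infty)=1$, so $y=x$. Different branches are independent. A vertex has $d$ incoming branches and the path has more than $\lambda C$, which proves the first two claims.

Now add $F$. Only the path from $F$ to $z$ is affected. Let $y_i$ be the above probability for its $i$th edge, and put $y_0(s)=x(s)\mathbf 1_{\{s<s_0\}}$. Then $y_i'=-y_i+x^{b-1}y_{i-1}$. Writing $y_i=x(1-f_i)$ turns this into
$$f_i'=x^\lambda(f_{i-1}-f_i),\qquad f_0(s)=\mathbf 1_{\{s\ge s_0\}}.$$
These are the equations for the tail probabilities of a Poisson process of rate $x^\lambda$ started at $s_0$. Hence $f_i(t)=\P(\Gamma_i\le s_*)$, and the claim follows.
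\end{proof}

\begin{proof}{\bf of Proposition \ref{prop:main}\ }
There are six steps.

\step{1} We fix the parameters. Let $s_0=\beta L$ and $F=I(s_0)$. Choose $\beta<\min\{\nu/(2a),1/(160\lambda)\}$ so small that w.h.p.
\begin{equation}\label{eq:F}
F\subseteq B(o,\ell_0/2)\qquad\text{and}\qquad|F|\le a^{\ell_0/4}\le n^{1/160}.
\end{equation}
This is possible because $\E|F|=O(e^{\lambda s_0})$, while the expected number of paths of length $j$ from $o$ that are crossed by time $s_0$ is at most $db^{j-1}s_0^j/j!$. The epidemic on $\T$ uses the same clocks as that on $G$ inside the identified ball up to time $s_0$, and independent clocks otherwise.

Next choose $\beta_1$ small enough in terms of $d$, $\delta$, $\eta_0$ and $\beta$. Below, $\eta$ is a positive constant that may decrease from line to line.

Consider all pairs $(t',t)$ of multiples of $n^{-2}$ with
$$|t'-L/\lambda|\le\beta_1L/2,\qquad t\ge t_1,\qquad\rho:=x(t-t')^d\ge m/(2n).$$
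There are polynomially many. Call a pair {\em correct} if $|t'-t_0|\le n^{-2}$ and $S(t)=S$. The state $S$ is held for an exponential time of rate at most $dn$. So by Lemma \ref{lem:global} a correct pair exists w.h.p., and it satisfies
\begin{equation}\label{eq:norm}
\frac{m}{n\rho}=1+O(n^{-1/4}+L^2m^{-1/2}),\qquad s_*=t_0-s_0+o(1).
\end{equation}
For every pair, \eqref{eq:hbar} and the bound $x(s)\ge e^{-s}/2$ give
\begin{equation}\label{eq:hmax}
\bar h/\rho\le n^{2d\beta_1}.
\end{equation}

For a near edge $e$ let $\bar D_r(e)$ be the average of $\P(\Gamma_{\dist(F,z)}\le s_*)$ over the $r$-walks from $e$, where $z$ is the endpoint and walks and distances are taken in $\T$. For a far edge let $\bar D_r(e)=0$. In Steps 2--4 we show that w.h.p., for a correct pair, for all $r\in\cR$, and for all $e$ whose head $y$ is such that $B(y,\ell)$ is a tree,
\begin{equation}\label{eq:latent}
\frac1{\rho b^r}\sum_z\pi_r(e,z)h(z)=1-\bar D_r(e)+O(\sigma_rn^{-\eta}).
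\end{equation}
To do this we fix $e$, $r$ and $(t',t)$, and prove estimates that hold with overwhelming probability. We condition on the exploration up to time $s_0$ and assume \eqref{eq:F}. We also reveal $B(y,\ell)$ and assume that it is a tree.

\step{2} We replace the walks by a sample. Let $j_*=\ell-2C$ and $N=b^{j_*}\asymp n^{2/5}$. Extend each of the $N$ $j_*$-walks from $e$ to an $r$-walk, independently and uniformly at random, or truncate it if $r<j_*$. Let $z_1,\dots,z_N$ be the endpoints.

Apply Hoeffding's inequality given $G$ and the whole epidemic. By \eqref{eq:hmax}, with overwhelming probability the left side of \eqref{eq:latent} differs from $(N\rho)^{-1}\sum_ih(z_i)$ by at most $Ln^{2d\beta_1}N^{-1/2}$. This is $O(\sigma_rn^{-\eta})$ by \eqref{eq:window}.

Still at time $s_0$, reveal one edge at a time the part of each sampled walk, and of $B(z_i,C)$, that lies outside $B(y,\ell)$. Since $j_*=\ell-2C$, the parts of different samples hang from different boundary vertices. Call a sample {\em spoiled}, and stop revealing it, if its part touches $F$ or runs into a vertex seen before. Each of the $O(NL)$ new pairings lands on a vertex seen before with conditional probability $O(NL/n)$. As $N^2L^2/n\le n^{-1/6}$, with overwhelming probability at most $L$ of them do. Then $O(|F|+L)$ samples are spoiled, and dropping them costs $O(\sigma_rn^{-\eta})$.

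Let $T$ be the tree formed by $B(y,\ell)$ and the parts of the unspoiled samples, rooted at $y$. It has depth $O(L)$, and $O(b^{\min(j,j_*)})$ vertices at depth $j$. Call a vertex of $T\setminus F$ {\em bad} if it is incident to a revealed edge outside $T$. There are $O(|F|+L)$ bad vertices, all at depth at least $\ell$. For $J\subseteq T$ put
$$\Phi(J)=\frac1{N\rho}\sum_{i\text{ unspoiled}}h(z_i,J).$$
It remains to estimate $\Phi(I(t_1)\cap T)$.

\step{3} We compare the epidemic with the ideal process on $T$. For $s_0\le s\le t_1$, let $g(s,J)$ be the expected value of $\Phi$ at time $t_1$ when the ideal process is in state $J$ at time $s$.

Adding a vertex $v$ to $J$ changes the $i$th term of $\Phi$ only if the infection can travel from $v$ to $B(z_i,C)$ within time $t_1-s_0$. Let $v$ have depth $j$. For $i'\le j_*$, at most a fraction $b^{-i'}$ of the samples share exactly $i'$ edges with the path from $y$ to $v$, and their endpoints are at distance $r+j-2i'$ from $v$. At most one sample shares more than $j_*$ edges, and then $j>j_*$. By \eqref{eq:gamma} and \eqref{eq:hmax},
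$$|g(s,J\cup\{v\})-g(s,J)|\le n^{2d\beta_1}\Big((j_*+1)\,a^Ce^{\theta(t_1-s_0)}a^{-r-j}+\frac{\mathbf 1_{\{j>j_*\}}}N\Big).$$
Here $e^{\theta(t_1-s_0)}a^{-r}=\sigma_rn^{\theta(\beta_1-\beta)}$, and $1/N=O(\sigma_rn^{-\eta_0}a^{-j_*})$. As $\beta_1$ is small, the right side is at most
$$c_v:=\sigma_rn^{-\eta}a^{-\min(j,j_*)}.$$
Counting vertices by depth gives
\begin{equation}\label{eq:sums}
\sum_{v\in T}c_v^2=O(L\sigma_r^2n^{-2\eta}),\qquad\sum_{v\in T}c_v=O(L\sigma_r\sqrt N).
\end{equation}

Let $J_s=I(s)\cap T$ for the true epidemic, in the filtration that includes all revealed edges. A healthy vertex of $T$ that is not bad is infected at the same rate as in the ideal process, except that its free half-edges are hit at rate $\tilde\alpha(s)$. All rates are at most $d$. By the backward equation for $g$,
$$g(t_1,J_{t_1})-g(s_0,J_{s_0})$$
is a martingale plus a drift, and the drift is bounded by
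$$d\int_{s_0}^{t_1}\Big(\big|\tilde\alpha(s)-1+x(s-t')^\lambda\big|\sum_{v\in T}c_v+\sum_{v\text{ bad}}c_v\Big)ds.$$

The martingale has jumps at most $\max_vc_v$ and predictable quadratic variation at most $dt_1\sum_vc_v^2$. By Freedman's inequality and \eqref{eq:sums}, it is $O(L^2\sigma_rn^{-\eta})$ with overwhelming probability.

On the event of Lemma \ref{lem:global} and for a correct pair, \eqref{eq:reveal} shows that the absolute value in the drift is $O(n^{-1/4})$. The drift is then
$$O\big(L^2\sigma_rn^{-1/4}\sqrt N+L(|F|+L)\sigma_rN^{-1/2}\big)=O(L^2\sigma_rn^{-1/20}).$$
We conclude that $\Phi(J_{t_1})=g(s_0,F\cap T)+O(\sigma_rn^{-\eta})$.

\step{4} We compute $g(s_0,F\cap T)$. If $e$ is far, every vertex of $F\cap T$ has depth at least $\ell_0/2$. Replacing $F\cap T$ by $\emptyset$ then changes $g$ by at most $|F|\sigma_ra^{-\ell_0/2}=O(\sigma_rn^{-\eta})$. If $e$ is near, then $F$ is a connected subset of $T$. In both cases we can use Lemma \ref{lem:ideal}, after two corrections.

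First, $g$ refers to the ideal process conditioned on no free half-edge being hit before $s_0$. The excluded event has probability $O(|T|e^{\lambda(s_0-t')})=O(n^{-1/2})$, which changes $g$ by $O(n^{2d\beta_1-1/2})$.

Second, $h(z_i,\cdot)$ is the conditional probability that $z_i$ is healthy at time $t$ unless some path with $C$ edges from $z_i$ is healthy at time $t_1$. This exception has probability $O(x(t_1-t')^{\lambda C})=O(n^{-3})$, which changes $g$ by $O(n^{-2})$.

For near $e$, the distance from $F$ to the end of an $r$-walk depends only on the first $2\ell_0\le j_*$ steps. Its distribution over the $N$ samples is thus the same as over all $r$-walks. So $g(s_0,F\cap T)=1-\bar D_r(e)+O(\sigma_rn^{-\eta})$. A union bound over $e$, $r$ and $(t',t)$ proves \eqref{eq:latent}.

\step{5} We pass from $h$ to the observed set. Given $G$ and $I(t_1)$, the count $\sum_{z\in S(t)}\pi_r(e,z)$ is a sum of independent contributions from the components of $S(t_1)$. By Lemma \ref{lem:geom}, each contribution is at most $L^{O(1)}$, and the mean is within $L^{O(1)}$ of $\sum_z\pi_r(e,z)h(z)$. With overwhelming probability the count deviates from its mean by at most $L^{O(1)}(1+\sqrt{\text{mean}})$, simultaneously for all $e$, $r$ and $t$.

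For a correct pair the mean is $O(\rho b^r)$ by \eqref{eq:latent}. This is where the exponent $\gamma$ enters:
$$\rho b^r\ge\tfrac12n^{\gamma+\delta-1}b^r=\tfrac12n^\delta\sigma_r^{-2}.$$
So the deviation, divided by $\rho b^r$, is at most $L^{O(1)}\sigma_rn^{-\delta/2}$.

The error in \eqref{eq:norm} is also $O(\sigma_rn^{-\eta})$. Indeed $n^{-1/4}\le\sigma_rn^{-1/20}$, and $m^{-1/2}\le\Theta_nn^{-1/2-\delta/2}\le\sigma_rn^{-\delta/2}$ because $a^r\le\sqrt n$. Hence $D_r(e)=\bar D_r(e)+O(\sigma_rn^{-\eta})$. Summing over $r$, we find that w.h.p., for all $e$,
\begin{equation}\label{eq:X}
X(e)=\sum_{r\in\cR}a^r\bar D_r(e)+O(L\Theta_nn^{-\eta}).
\end{equation}
This includes the edges for which $X(e)$ was set to zero, since w.h.p.\ they are all far.

\step{6} We evaluate the sum in \eqref{eq:X} for near $e$. Let $j=2\ell_0$. After $j$ steps, a walk from $e$ in $\T$ is at a vertex $z$ with $1\le\dist(F,z)\le3\ell_0$, and it moves away from $F$ from then on. Therefore
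$$\sum_{r\in\cR}a^r\bar D_r(e)=\sum_za^{-j-\dist(F,z)}\sum_ia^i\,\P(\Gamma_i\le s_*).$$
Here $z$ runs over the endpoints of the $j$-walks, and $i$ runs over the shift of $\cR$ by $\dist(F,z)-j$. That shift contains every $i$ with $|i-aL/\lambda|\le0.8\,\nu L$.

Let $Y$ be Poisson with mean $as_*$. Tilting the Poisson law in $\P(\Gamma_i\le s_*)$ gives
$$a^i\,\P(\Gamma_i\le s_*)=e^{\theta s_*}\,\E\big[a^{-(Y-i)}\mathbf 1_{\{Y\ge i\}}\big].$$
We have $as_*=(a/\lambda-a\beta+o(1))L$ and $a\beta<\nu/2$. So the inner sum is $(1+o(1))(a/\theta)e^{\theta s_*}$, uniformly in $e$ and $z$.

Let $\cF_s$ be the history of the epidemic on $\T$ up to time $s$. By lack of memory, $\E[e^{-\theta\tau(z)}\mid\cF_{s_0}]=e^{-\theta s_0}a^{-\dist(F,z)}$. Iterating \eqref{eq:Zrec} $j$ times then gives
$$\E[Z(e)\mid\cF_{s_0}]=e^{-\theta s_0}\sum_za^{-j-\dist(F,z)}.$$
Put $\Lambda_n=(a/\theta)e^{\theta t_0}$, which is $\Theta_nn^{o(1)}$. By \eqref{eq:norm} and \eqref{eq:X}, w.h.p.\ and uniformly in $e$,
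$$X(e)/\Lambda_n=(1+o(1))\,\E[Z(e)\mid\cF_{s_0}]+o(1)$$
for near edges, and $X(e)/\Lambda_n=o(1)$ for far edges.

Finally, $\sup_e|\E[Z(e)\mid\cF_s]-Z(e)|\to0$ in $L^1$ as $s\to\infty$. This follows from martingale convergence for the finitely many edges of bounded depth, and from Lemma \ref{lem:tree}(b) for the others.
\end{proof}

\section{An impossibility result for the last survivors}\label{sec:lose}
We show that at a suitable late time the healthy set is close to an independent random sample of the vertices, even given the graph and the early history.

\medskip
\begin{proof}{\bf of Theorem \ref{th:lose}\ }
We may assume that $\delta<\kappa$. Let $\mu=\kappa-\delta/2$. Since $\kappa=\gamma/(2+2\gamma)<1/4$, we can fix $\beta>0$ with
\begin{equation}\label{eq:mu}
\mu<\gamma(1/2-\mu-\beta)\qquad\text{and}\qquad2\mu+\beta<1/2.
\end{equation}
Let $\beta_1$ be small enough in terms of $d$, $\delta$ and $\beta$. In this proof the constants in $O(\beta_1)$ depend only on $d$. Put
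$$s_0=(1/2+\mu+\beta)L/\lambda,\qquad s=t_1-s_0,\qquad t=t_1+\Delta=\big(1/\lambda+(1-\mu)/d\big)L,$$
and define $h$ and $\bar h$ as in \eqref{eq:hbar}. Then
$$M:=e^{\lambda s}=n^{1/2-\mu-\beta+O(\beta_1)},\qquad\bar h=n^{\mu-1+O(\beta_1)}.$$
By Lemma \ref{lem:global}, $|S(t)|=n^{\mu+o(1)}$ w.h.p. Let $F=I(s_0)$, and let $\cF$ be the exploration up to time $s_0$, including the identity of $o$. By Markov's inequality, $|F|\le Le^{\lambda s_0}$ w.h.p. Then
$$\alpha_0:=A(s_0)/H(s_0)\le n^{-1/2+\mu+\beta+o(1)}.$$

\step{1} Given $G$ and the epidemic up to time $t_1$, the set $S(t)$ is w.h.p.\ within $o(1)$ in total variation of a set with independent inclusion probabilities $h(z)$.

To see this, use Lemma \ref{lem:geom}. The components of $S(t_1)$ that contain a vertex $z$ for which $B(z,2C)$ is not a tree have at most $CL$ vertices in total. Each of these stays healthy with probability at most $\P(\Gamma_C>\Delta)=o(1/L)$, so they can be ignored in both models.

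In any other component the marginals are $h(z)$. If two of its vertices stay healthy, then $2b$ edge-disjoint paths of length $C$, leading away from the pair, are all uncrossed after time $\Delta$. This has probability at most $\P(\Gamma_C>\Delta)^{2b}=n^{-(2b/d)(1-\mu)+O(\beta_1)}$, which is $o(1/n)$ since $2b/d\ge4/3$ and $\mu<1/4$. In the independent model a given pair is included with probability at most $\bar h^2=o(1/n)$. Two laws on a bounded set that have the same marginals differ by at most a constant times these pair probabilities. The components are independent and there are at most $n$ of them, so the claim follows.

\step{2} Given $G$ and $\cF$, the set of Step 1 is within $o(1)$ of a set with independent inclusion probabilities $q_z=\E[h(z)\mid G,\cF]$.

Give the edges of $G$ independent standard exponential weights $\omega$, so that $I(t_1)$ is the set of vertices within $\omega$-distance $s$ of $F$. Let $E_z$ be the set of edges with an endpoint within $\omega$-distance $s$ of $B(z,C)$. A search that inspects only the weights in $E_z$ determines both $E_z$ and $h(z)$.

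The set of Step 1 is obtained by drawing a set $\cZ$ with independent inclusion probabilities $\bar h$, and keeping each $z\in\cZ$ with probability $h(z)/\bar h$. If instead each $z\in\cZ$ uses its own independent copy of $\omega$, we get independent inclusion probabilities $q_z$. Outcomes in which the sets $E_z$, $z\in\cZ$, are pairwise disjoint have the same probability in the two models. Counting paths with \eqref{eq:gamma} gives $\sum_z\P(f\in E_z)=O(M)$ for every edge $f$. So in the second model two of the sets meet with probability
$$O(n\bar h^2M^2)=n^{-2\beta+O(\beta_1)}=o(1).$$

\step{3} By symmetry, $q=\E[q_z\mid\cF]$ is the same for all $z\notin F$. We claim that
\begin{equation}\label{eq:var}
\E[(q_z-q)^2\mid\cF]=O\big(\bar h^2(M^2/n+\alpha_0e^{2\theta s})\big).
\end{equation}
The left side is the covariance between the values of $h(z)$ computed from two independent sets of weights $\omega,\omega'$ on the same random graph.

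Compare this with the following model on $\T$, rooted at $z$. Give the edges two independent sets of weights. Mark each edge outside $B(z,C)$ independently with probability $\alpha_0$, and let the far endpoints of the marked edges play the role of $F$. Let $E$ and $E'$ be the sets $E_z$ for the two sets of weights, and let $V=|E\cup E'|$. Both sets are bounded by Markov branching processes with growth rate $\lambda$ and bounded offspring, so $\E V^2=O(M^2)$.

Reveal the corresponding edges of $G$ one at a time, never continuing past $F$. Each pairing lands in $F$ with probability $\alpha_0+O(V/n)$, and on a vertex outside $F$ that was seen before with probability $O(V/n)$. The two models can thus be coupled so that both values of $h(z)$ agree, except with probability $O(M^2/n+\alpha_0)$.

On $\T$, given the weights, the two values depend on the marks in $E$ and in $E'$ respectively. Their conditional means are independent. Their conditional covariance is at most $\bar h^2$ times the probability that $E\cap E'$ contains a mark, hence at most $\bar h^2\alpha_0|E\cap E'|$. By \eqref{eq:gamma},
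$$\E|E\cap E'|=O\Big(\sum_jb^j\,\P(\Gamma_j\le s)^2\Big)=O\Big(\Big(\sum_ja^j\,\P(\Gamma_j\le s)\Big)^2\Big)=O(e^{2\theta s}).$$
This proves \eqref{eq:var}.

\step{4} By Steps 1 and 2, Markov's inequality and $|S(t)|=n^{\mu+o(1)}$, we have $nq\ge n^{\mu-2\beta_1}$ w.h.p. Also $q\le\bar h$. Since $2\theta/\lambda=1-\gamma$, \eqref{eq:var} and \eqref{eq:mu} give
$$\E\Big[\sum_{z\notin F}\frac{(q_z-q)^2}{q}\,\Big|\,\cF\Big]\le n^{\mu+O(\beta_1)}\big(n^{-2\mu}+n^{-\gamma(1/2-\mu-\beta)}\big)=o(1),$$
and $|F|q\le n^{2\mu+\beta-1/2+O(\beta_1)}=o(1)$. The Kullback--Leibler divergence between Bernoulli laws with parameters $q_z$ and $q$ is at most $(q_z-q)^2/(q(1-q))$. By Pinsker's inequality, we may therefore replace $S(t)$, given $G$ and $\cF$, by a set in which every vertex is included independently with probability $q$.

W.h.p.\ this set has at least $n-k$ elements, and it spans no edge since $nq^2=o(1)$. Its vertices are then infected independently, each at rate $d$. The last $n-k$ of them form a uniformly random set, whose law does not depend on $(G,o)$.
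\end{proof}

\section{Open problems}\label{sec:open}
\begin{enumerate}
\item Is the source lost when $n-k\le n^{\gamma-\delta}$? We conjecture that it is. The signal in $X$ has order $n^{(1-\gamma)/2}$ and the sampling noise has order about $(n/m)^{1/2}$, so our statistic fails at that point. This does not rule out other methods.
\item Does Theorem \ref{th:find} extend to Erd\H{o}s--R\'enyi graphs and to other degree distributions? The probability of staying healthy then varies from vertex to vertex, and must be estimated with polynomial precision.
\item Can the source be found with a bounded number of guesses on {\em every} bounded degree expander, say when half of the vertices are infected?
\item What happens if vertices recover, or if the transmission times are not exponential? In these models the observer can no longer simulate the future from the snapshot.
\item Do the message passing algorithms of \cite{ABDLZ,LMOZ} attain $p_d(K)$ in the range of Theorem \ref{th:find}?
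\end{enumerate}

\section*{Appendix}
\begin{proof}{\bf of Lemma \ref{lem:global}\ }
After $i$ pairings let $S_i$ be the number of healthy vertices, and let $H_i=dn-2i$, $A_i=H_i-dS_i$ and $x_i=(H_i/dn)^{1/2}$. We only consider $i$ with $nx_i^d\ge n^{c_0}/2$.

At the next pairing $S_i$ drops by one with probability $dS_i/(H_i-1)$. So $S_i/\Pi_i$ is a martingale, where
$$\Pi_i=\prod_{j<i}\Big(1-\frac d{H_j-1}\Big)=x_i^d\big(1+O(1/H_i)\big).$$
Stop it if $A_j=0$ or $S_j>2nx_j^d$. Up to step $i$ its increments are $O(x_i^{-d})$, and its predictable quadratic variation is $O(\sum_{j<i}x_j^{-d-2})=O(n(x_i^{-d}-1))$. By Freedman's inequality, with overwhelming probability and for all $i$ up to the stopping time,
\begin{equation}\label{eq:Si}
S_i=nx_i^d+O\big(L\min(i,nx_i^d)^{1/2}+L^2\big).
\end{equation}

W.h.p.\ the first $L^3$ pairings all infect new vertices, so that $A_i=d+\lambda i$ in this range. For larger $i$, \eqref{eq:Si} gives
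$$A_i=H_i(1-x_i^\lambda)(1+\epsilon_i),$$
where $\epsilon_i=O(L^{-1/2})$, and $\epsilon_i=O(L^2n^{-1/3})$ for $i\ge i_0:=\lceil n^{3/4}\rceil$. Here we used $H_i(1-x_i^\lambda)\asymp\min(i,H_i)$, together with $x_i\ge n^{-1/d}$ and $d\ge3$. In particular the martingale is never stopped.

Given these variables, the times $t^{(i)}$ of the pairings have independent exponential increments with rates $A_i$. So $t^{(i_0)}=(3/(4\lambda)+o(1))L$ w.h.p. Define $t_0$ by $x(t^{(i_0)}-t_0)=x_{i_0}$. Since $1-x_{i_0}\asymp n^{-1/4}$, part (a) follows.

For $i\ge i_0$, the sum $\sum_{i_0\le j<i}1/(H_j(1-x_j^\lambda))$ is a Riemann sum, with error $O(n^{-3/4}+1/H_i)$, for
$$\int_{x_i}^{x_{i_0}}\frac{dy}{y-y^b}=x^{-1}(x_i)-x^{-1}(x_{i_0})=O(L),$$
where $x^{-1}$ is the inverse function. Also $\sum_{i_0\le j<i}A_j^{-2}=O(n^{-3/4}+1/H_i)$. By Bernstein's inequality, w.h.p.\ for all $i\ge i_0$,
$$t^{(i)}-t_0=x^{-1}(x_i)+O\big(L^3n^{-1/3}+L^2H_i^{-1/2}\big).$$
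As $|(\log x)'|\le1$, we get $x(s-t_0)=x_i\big(1+O(L^3n^{-1/3}+L^2H_i^{-1/2})\big)$ for $t^{(i)}\le s<t^{(i+1)}$. Together with \eqref{eq:Si}, the formula for $A_i$ and $H_i\ge dS_i$, this proves (b) and (c) after time $t^{(i_0)}$. Before that time, $\alpha(s)$, $1-x(s-t_0)$ and $1-|S(s)|/n$ are all $O(n^{-1/4})$.
\end{proof}

\begin{proof}{\bf of Lemma \ref{lem:geom}\ }
(a) The expected number of exceptional vertices is $O(1)$.

(b) Let $r_+=\max\cR$. The union $U$ of all $r$-walks from $e$ to $z$ can be built from the head of $e$ by following these walks one after another. In doing so we add {\em segments} of at most $r_+$ new edges, each starting at a vertex already present. All segments but at most one are {\em closed}, meaning that their last edge leads to a vertex already present.

After a bounded number of segments, there are $O(Lb^{r_+})$ ways to choose the starting point and the half-edges of the next one. It is closed with probability $O(L/n)$. So the expected number of sequences with $j$ closed segments and at most one other, over all starting vertices, is
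$$O\big(nLb^{r_+}(L^2b^{r_+}/n)^j\big).$$
By \eqref{eq:window} this is $o(1)$ for $j=\lceil3/\eta_0\rceil$. Hence w.h.p.\ every such $U$ has $O(L)$ vertices.

Let $\ell_1=\lfloor\frac15\log_bn\rfloor$. A given ball of radius $\ell_1$ has two independent cycles with probability $O((b^{2\ell_1}/n)^2)=o(1/n)$, so w.h.p.\ none does (see also \cite{LS}). In a graph with at most one cycle, a non-backtracking walk is determined by its endpoints and its winding number. So any two vertices are joined by $O(L)$ such walks of length at most $\ell_1$. Cut an $r$-walk from $e$ to $z$ into $O(1)$ pieces of length at most $\ell_1$. There are $O(L)$ choices for each cut point in $U$, and $O(L)$ choices for each piece. This proves (b).

(c) A component with more than $C$ vertices contains a tree with $C$ edges. There are $O(n)$ ways to specify such a tree by a vertex and a sequence of half-edges. Reveal these $C$ edges at time zero. If they form a tree that avoids $o$, it has more than $\lambda C$ other half-edges, each hit at rate $\tilde\alpha$. On the event of Lemma \ref{lem:global}, \eqref{eq:reveal} gives $\int_0^{t_1}\tilde\alpha(s)\,ds\ge\beta_1L/2$. The probability that this inequality holds and none of these half-edges is hit is at most $e^{-\lambda C\beta_1L/2}\le n^{-3}$. A union bound concludes the proof.
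\end{proof}

\end{document}
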